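\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof:\ }}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\EE{\mathcal E}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title{Nearest neighbor random walks among ergodic conductances and their L\'evy scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which L\'evy processes are scaling limits of variable speed nearest neighbor random walks among stationary ergodic conductances on $\Z^d$, $d\geq 3$. Every symmetric $\alpha$-stable process with $0<\alpha<2$, whatever its spectral measure, is the quenched limit in the finite dimensional sense of such a walk, with all conductances at least one. The conductances can be chosen to have a finite moment of order $p$ if and only if $p<(d-1)/(d+1-\alpha)$. We further construct one environment in which every symmetric L\'evy process is a limit along some sequence of scales. To obtain these results, we embed a hierarchical long range network in the lattice by means of disjoint wires, and give a criterion that turns an energy estimate for approximate eigenfunctions into almost sure convergence. The criterion needs neither moment conditions nor heat kernel bounds.
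\end{abstract}

\section{Introduction}

Kipnis and Varadhan \cite{KV} and De Masi, Ferrari, Goldstein and Wick \cite{DFGW} showed that a nearest neighbor random walk among stationary ergodic conductances of finite mean has a possibly degenerate Brownian motion as its diffusive limit. The convergence holds for almost every environment under further moment conditions \cite{ADS, BS}; see \cite{A, Bi} for surveys. For positive i.i.d.\ conductances in dimension $d\geq 2$, the variable speed walk has a Brownian limit without any moment condition \cite{BD, ABDH}. Much less is known for dependent conductances of infinite mean. Barlow, Burdzy and Tim\'ar \cite{BBT} showed that moments of order less than one do not suffice for the quenched invariance principle, and layered environments can be superdiffusive \cite{DF}. The published results that we know of with a stable limit all concern walks or processes that make long jumps from the outset \cite{CS, CKW, CCKW}.

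These results leave open the following problem, although we have not seen it formulated as a conjecture. Which L\'evy processes are limits of nearest neighbor walks among ergodic conductances, and how much integrability is compatible with a given limit? We answer the first question for $d\geq3$, and the second for every stable limit with jumps.

Here is the setting. An environment is a family $\omega(x,y)=\omega(y,x)\in(0,\infty)$ of random variables indexed by the nearest neighbor edges of $\Z^d$, whose law is invariant under translations. We write $\bP$ and $\bE$ for probability and expectation with respect to the environment. The variable speed random walk $X$ is the minimal Markov chain with generator
$$
\LL f(x)=\sum_{y\sim x}\omega(x,y)(f(y)-f(x)).
$$
Its lifetime is denoted by $\zeta$, and its law for a fixed environment and starting point $x$ by $\P_x$. For $0<\alpha<2$, put
\begin{equation}\label{e:1.1}
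X^\eps_t:=\eps X_{\eps^{-\alpha}t}\qquad\hbox{and}\qquad p_\alpha:=\frac{d-1}{d+1-\alpha}\in(0,1).
\end{equation}

Let $d\geq3$ and let $Y$ be any nonzero symmetric $\alpha$-stable process on $\R^d$. In Theorem \ref{T:4.3} we obtain an ergodic environment with $\omega\geq1$ and with finite moments of all orders $p<p_\alpha$ such that, almost surely, $X$ is conservative and $X^\eps$ converges to $Y$ under $\P_0$ in the finite dimensional sense. Theorem \ref{T:5.2} shows that no environment with a finite moment of order $p_\alpha$ has this limit. Note that $p_\alpha\to1$ as $\alpha\to2$, in agreement with the finite mean theory. If limits along sequences of scales are allowed, then the L\'evy processes that occur are exactly the symmetric ones, and all of them occur in a single environment; see Theorem \ref{T:4.4}.

The closest earlier work is in deterministic homogenization. Fenchenko and Khruslov \cite{FK} discovered that thin, highly conducting fibers produce nonlocal limits; see also \cite{Mo}. Camar-Eddine and Seppecher \cite{CES} used such fibers to identify the Mosco closure of the diffusion functionals in three dimensions. The idea of implementing a jump by a wire comes from these papers. There, however, a new medium is chosen for each value of the small parameter. In our problem one medium has to serve at all scales. The wires responsible for jumps of different lengths are present simultaneously, with no separation of scales between them, and the walk starts from a single point.

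We handle this by a hierarchy. Each cube of side $4^k$ is represented by a highly conducting segment, which we call a bus. The bus is wired to that of the parent cube, and to those of distant cubes of the same size. The first kind of wire makes a bus carry nearly the average potential of its cube, yet is too weak to be seen in the limit. The second kind produces the jumps. The levels are periodic and are made stationary by random shifts, a device also used in \cite{BBT}. The convergence is proved in Fourier variables, in the spirit of the spectral approach to periodic homogenization \cite{Zh}.

The results have the following limitations. Our environments are ergodic but not mixing. We do not decide the case $d=2$, where there is no room for disjoint wires. The convergence is in the finite dimensional sense; convergence in the Skorokhod $J_1$ topology to a discontinuous process is impossible, since the jumps of $X^\eps$ have size $\eps$.

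Section \ref{S:2} contains the convergence criterion. The environment is constructed in Section \ref{S:3} and its limits are identified in Section \ref{S:4}. The moment threshold is shown to be sharp in Section \ref{S:5}, and some examples are given in Section \ref{S:6}. Throughout, $|x|$ is the maximum norm of $x\in\R^d$, and $c,C$ are positive constants that may change from line to line. The exponent of a L\'evy process $Y$ is the function $\Phi$ with $\E e^{i\xi\cdot Y_t}=e^{-t\Phi(\xi)}$.

\section{Approximate eigenfunctions and quenched convergence}\label{S:2}

Let $(\Theta,\bP)$ be a probability space with a measure preserving action of $\Z^d$, written $\theta\mapsto\theta+x$. Consider an environment $\omega=\omega^\theta$ satisfying $\omega^{\theta+z}(x,y)=\omega^\theta(x+z,y+z)$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of the complex space $L^2(\Theta;\bP)$. Set
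$$
\Theta_n:=\Big\{\theta:\sum_{y\sim0}\omega^\theta(0,y)\leq n\Big\}\qquad\hbox{and}\qquad\CC:=\bigcup_{n\geq1}L^2(\Theta_n;\bP),
$$
where functions on $\Theta_n$ are extended by zero. For $\xi\in\R^d$ and a function $u$ on $\Theta$, define the random function $u^\xi(x):=e^{i\xi\cdot x}u(\theta+x)$ on $\Z^d$. For $u,v\in\CC$, let
\begin{equation}\label{e:2.1}
\EE_\xi(u,v):=\bE\sum_{j=1}^d\omega(0,e_j)\big(u^\xi(e_j)-u^\xi(0)\big)\overline{\big(v^\xi(e_j)-v^\xi(0)\big)}.
\end{equation}
On $L^2(\Theta_n;\bP)$ this form is bounded, as $\EE_\xi(u,u)\leq2n\|u\|^2$ there.

We start with a maximal inequality for approximate eigenfunctions.

\begin{lemma}\label{L:2.1}
Let $A$ be a bounded non-negative self-adjoint operator on an $L^2$-space, and let $\lambda,\eta\geq0$ and $s>0$. Suppose that
$$
|((A-\lambda)\psi,u)|\leq\eta\,s^{1/2}((A+s)u,u)^{1/2}\quad\hbox{for every }u.
$$
Then, for the version of $e^{-tA}\psi$ that is continuous in $t$,
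$$
\Big\|\sup_{t\geq0}e^{-st}\big|e^{-tA}\psi-e^{-t\lambda}\psi\big|\Big\|\leq\eta .
$$
\end{lemma}

\pf Let $\mu(da)$ be the spectral measure of $\psi$ for $A+s$, and let $b=\lambda+s\geq s$. The choice $u=(A+s)^{-1}(A-\lambda)\psi$ gives
$$
\int\frac{(a-b)^2}{ab}\,\mu(da)\leq\eta^2 .
$$
For $a,b>0$ we have
\begin{align*}
\int_0^\infty(e^{-at}-e^{-bt})^2\,\frac{dt}t&=\log\frac{(a+b)^2}{4ab}\leq\frac{(a-b)^2}{4ab},\\
\int_0^\infty(ae^{-at}-be^{-bt})^2\,t\,dt&=\frac{(a-b)^2}{2(a+b)^2}\leq\frac{(a-b)^2}{8ab}.
\end{align*}
Put $g_t=e^{-t(A+s)}\psi-e^{-tb}\psi$. Since $A$ is bounded, $t\mapsto g_t$ is given almost everywhere by an entire power series. As $g_0=0$, we have $\sup_t|g_t|^2\leq2\int_0^\infty|g_t||\partial_tg_t|dt$. Therefore
$$
\Big\|\sup_t|g_t|\Big\|^2\leq2\Big(\int_0^\infty\|g_t\|^2\frac{dt}t\Big)^{1/2}\Big(\int_0^\infty\|\partial_tg_t\|^2\,t\,dt\Big)^{1/2}\leq\eta^2 .
$$
\qed

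\begin{thm}\label{T:2.2}
Let $\Psi\geq0$ be a continuous function on $\R^d$ with $\Psi(0)=0$. Let $\eta\geq0$ be an increasing function on $(0,\eps_0]$ with $\int_0^{\eps_0}\eta(r)r^{-1}dr<\infty$. Suppose that for each $0<|\xi|\leq\eps_0$ there is a bounded $\psi=\psi_\xi\in\CC$ such that $\|\psi-1\|\leq\eta(|\xi|)$ and
\begin{equation}\label{e:2.2}
\big|\EE_\xi(\psi,u)-\Psi(\xi)(\psi,u)\big|\leq\eta(|\xi|)\,|\xi|^{\alpha/2}\big(\EE_\xi(u,u)+|\xi|^\alpha\|u\|^2\big)^{1/2}
\end{equation}
for every $u\in\CC$. Then the following hold for $\bP$-a.e.\ $\theta$.
\begin{description}
\item{\rm (i)} The walk $X$ is conservative.
\item{\rm (ii)} Whenever $\eps_n\to0$ and $\eps_n^{-\alpha}\Psi(\eps_n\xi)$ converges pointwise to the exponent of a L\'evy process $Y$, the processes $X^{\eps_n}$ converge to $Y$ under $\P_0$ in the finite dimensional sense.
\end{description}
The exceptional set does not depend on the sequence $\{\eps_n\}$.
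\end{thm}

\pf (i) For bounded $u$, define
$$
T^\xi_tu(\theta):=\E_0\big[e^{i\xi\cdot X_t}u(\theta+X_t);\,t<\zeta\big]\qquad\hbox{and}\qquad P_t:=T_t^0 .
$$
Clearly $|T^\xi_tu|\leq P_t|u|$. Let $A_n$ be the operator of the form $\EE_\xi$ on $L^2(\Theta_n;\bP)$. By stationarity,
$$
A_nu(\theta)=\sum_{y\sim0}\omega^\theta(0,y)\big(u(\theta)-e^{i\xi\cdot y}u(\theta+y)\big),\qquad\theta\in\Theta_n.
$$
The rates in this formula are bounded. So $e^{-tA_n}u$ is given by the same expression as $T^\xi_tu$, with $\zeta$ replaced by the exit time of $\theta+X$ from $\Theta_n$. These exit times increase to $\zeta$, and hence $e^{-tA_n}(u1_{\Theta_n})\to T_t^\xi u$ boundedly and pointwise. In particular, $\{P_t\}$ is a symmetric sub-Markovian semigroup on $L^2(\Theta;\bP)$. It is strongly continuous because $X$ is right continuous.

For large $n$ we have $\psi\in L^2(\Theta_n;\bP)$. Lemma \ref{L:2.1} applied to $A_n$ and Fatou's lemma give
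\begin{equation}\label{e:2.3}
\Big\|\sup_{t\geq0}e^{-t|\xi|^\alpha}\big|T^\xi_t\psi-e^{-t\Psi(\xi)}\psi\big|\Big\|\leq\eta(|\xi|).
\end{equation}
Fix $t$ and let $\xi\to0$. Then $\|T_t^\xi\psi\|\to1$, while $\|T_t^\xi\psi\|\leq\|P_t1\|+\eta(|\xi|)$. Hence $P_t1=1$ a.e. By stationarity, $X$ is almost surely conservative from every starting point.

(ii) By Stein's maximal theorem \cite[Chapter III, \S3]{St}, a strongly continuous symmetric Markov semigroup satisfies $\|\sup_tP_t|u|\|\leq C\|u\|$. Define
$$
\Delta_\xi:=\sup_{t\geq0}e^{-t|\xi|^\alpha}\big|T^\xi_t1-e^{-t\Psi(\xi)}\big|\qquad\hbox{and}\qquad\Delta^*_\xi:=\sup_{t\geq0}P_t\Delta_\xi .
$$
By right continuity, both suprema may be taken over rational $t$, so they are jointly measurable in $(\xi,\theta)$. The function $\Delta_\xi$ exceeds the supremum in \eqref{e:2.3} by at most $\sup_tP_t|\psi-1|+|\psi-1|$. Two applications of the maximal theorem yield $\|\Delta_\xi^*\|\leq C\eta(|\xi|)$. Thus
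$$
\int_{\{|\xi|\leq\eps_0\}}\Delta^*_\xi(\theta)\,|\xi|^{-d}d\xi<\infty\qquad\hbox{for $\bP$-a.e. }\theta.
$$
Fix such a $\theta$ for which $X$ is conservative. For every $R>0$,
\begin{equation}\label{e:2.4}
\int_{\{|\xi|\leq R\}}\Delta^*_{\eps\xi}(\theta)\,d\xi\leq R^d\int_{\{|\xi|\leq\eps R\}}\Delta^*_\xi(\theta)|\xi|^{-d}d\xi\to0\qquad\hbox{as }\eps\to0.
\end{equation}

Let $0=t_0<t_1<\cdots<t_N$ and $s_j=\eps^{-\alpha}(t_j-t_{j-1})$. By the Markov property,
$$
\E_0\exp\Big(i\sum_{j=1}^N\xi_j\cdot(X^\eps_{t_j}-X^\eps_{t_{j-1}})\Big)=T^{\eps\xi_1}_{s_1}\cdots T^{\eps\xi_N}_{s_N}1(\theta).
$$
Replace $T^{\eps\xi_j}_{s_j}1$ by the constant $e^{-s_j\Psi(\eps\xi_j)}$ successively for $j=N,\dots,1$. When all $|\xi_j|\leq R$, this gives
$$
\Big|T^{\eps\xi_1}_{s_1}\cdots T^{\eps\xi_N}_{s_N}1(\theta)-\prod_{j=1}^Ne^{-s_j\Psi(\eps\xi_j)}\Big|\leq e^{t_NR^\alpha}\sum_{j=1}^N\Delta^*_{\eps\xi_j}(\theta).
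$$
In view of \eqref{e:2.4}, the joint characteristic function of the increments of $X^{\eps_n}$ converges in $L^1_{\rm loc}(\R^{dN})$ to that of the increments of $Y$. So the expectations of Schwartz functions with compactly supported Fourier transform converge. These functions are uniformly dense in the continuous functions vanishing at infinity. The laws of the increments therefore converge vaguely, and hence weakly, since the limit is a probability measure. \qed

\section{Environments with wires}\label{S:3}

In this section and the next, $d\geq3$, $0<\alpha<2$, and $\nu$ is a symmetric L\'evy measure on $\R^d$ such that
\begin{equation}\label{e:3.1}
\nu(\{|y|>r\})\leq Cr^{-\alpha}\log r\qquad\hbox{for }r\geq2.
\end{equation}
The logarithm is allowed for the sake of Theorem \ref{T:4.4}. Constants may depend on $d$, $\alpha$ and $\nu$. For $k\geq1$, set
$$
\ell_k:=4^k,\qquad m_k:=2^{\lfloor\sqrt k\rfloor},\qquad L_k:=m_k\ell_k,\qquad r_k:=(\ell_kL_k)^{-\alpha/2}.
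$$
Then $4\leq L_{k+1}/L_k\leq8$ and $r_{k+1}\leq4^{-\alpha}r_k$. The point of this choice of $r_k$ is that it is much larger than $L_k^{-\alpha}$ and much smaller than $\ell_k^{-\alpha}$.

A cube of level $k$ is a set $Q=x_Q+\{0,\dots,\ell_k-1\}^d$ with $x_Q\in\ell_k\Z^d$. Its parent $Q^+$ is the cube of level $k+1$ containing it. There are two kinds of links of level $k$: the vertical links $\{Q,Q^+\}$ and the horizontal links $\{Q,Q+\ell_kz\}$, where $Q$ has level $k$ and $z\in\Z^d$ satisfies $0<|z|\leq m_k$. The next lemma embeds this network in the lattice.

\begin{lemma}\label{L:3.1}
There is $k_0\geq5$ for which the following holds. One can assign to each cube $Q$ of level $k\geq k_0$ a lattice segment $B_Q$, its bus, and to each link $\{Q,Q'\}$ of level $k\geq k_0$ a self-avoiding path $W_{Q,Q'}$ from $B_Q$ to $B_{Q'}$, its wire, with these properties.
\begin{description}
\item{\rm (i)} The buses are pairwise disjoint. Every wire has an inner vertex, and an inner vertex of a wire lies on no bus and on no other wire.
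\item{\rm (ii)} If $Q$ has level $k$, then $B_Q$ and the wires of the level $k$ links containing $Q$ each have at most $CL_k$ edges and lie within distance $CL_k$ of $x_Q$.
\item{\rm (iii)} The assignment at level $k$ commutes with translations by $16L_{k+1}\Z^d$.
\end{description}
\end{lemma}

\pf Choose $k_0\geq5$ so that $(16m_k)^d(2m_k+1)^d\leq2^{k-1}$ for all $k\geq k_0$. Fix $k\geq k_0$. Put $M=16m_k$ and $a_j=2^k(2j-1)$ for $1\leq j\leq2^{k-1}$. Then $0<a_j<\ell_k$, and every element of $a_j+\ell_k\Z$ is an odd multiple of $2^k$.

Let $x_Q=\ell_k(q_1,q')$ with $q_1\in\Z$ and $q'\in\Z^{d-1}$. Take $j\in\{1,\dots,M\}$ with $j\equiv q_1$ modulo $M$, and define
$$
y_Q:=\ell_kq'+(a_j,\dots,a_j)\in(2\Z)^{d-1},\qquad B_Q:=\{t\in\Z:|t-\ell_kq_1|\leq2L_k\}\times\{y_Q\}.
$$
The point $y_Q$ determines $k$, $q'$ and the residue of $q_1$ modulo $M$. So the centers of two buses on the same line are at least $16L_k$ apart, and the buses are disjoint.

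Call $Q$ the base of the link $\{Q,Q^+\}$, and also of the link $\{Q,Q+\ell_kz\}$ when $z$ is lexicographically positive. The type of a link consists of the residue of $x_Q/\ell_k$ modulo $M$, where $Q$ is its base, together with either $z$ or the word ``vertical''. There are at most $2^{k-1}$ types, and we number them. To a link $\{Q,Q'\}$ with base $Q$ and type number $j$, assign the hyperplane
$$
H=\{x\in\Z^d:x_1=\ell_kq_1+a_j\}.
$$
Both $B_Q$ and $B_{Q'}$ meet $H$. As they are disjoint, $y_Q\neq y_{Q'}$. Moreover $|y_Q-y_{Q'}|\leq2L_k$.

Identify $H$ with $\Z^{d-1}$ and let ${\bf 1}=(1,\dots,1)$. Go from $y_Q$ to $y_Q+{\bf 1}$, then to $y_{Q'}+{\bf 1}$, and then to $y_{Q'}$, adjusting the coordinates one after another in each of the three stages. Every inner vertex of this path has an odd coordinate. In the second stage this is so because $d-1\geq2$. Let $W_{Q,Q'}$ be the loop erasure of the path. Its inner vertices lie on no bus, since all buses are contained in $\Z\times(2\Z)^{d-1}$. It has an inner vertex because its ends are distinct points of $(2\Z)^{d-1}$.

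Wires of different levels or different types lie in different hyperplanes. If two distinct links of the same type have the same hyperplane, then the points $y_Q$ of their bases are at least $16L_k$ apart. Each wire stays within distance $3L_k$ of its starting point, so these two wires are disjoint. This proves (i). Properties (ii) and (iii) follow directly from the formulas. \qed

Buses and wires will be called pieces. A piece has the level of its cube or link. By Lemma \ref{L:3.1}(i), distinct pieces have no common edge.

We next discretize $\nu$. Let $[y]\in\Z^d$ be obtained by rounding each coordinate of $y\in\R^d$ towards zero. For $k\geq k_0$, define
$$
J_k(z):=\nu\big(\{y:L_{k-1}<|y|\leq L_k\hbox{ and }[y/\ell_k]=z\}\big).
$$
Then $J_k(z)=J_k(-z)$, and $J_k(z)=0$ unless $0<|z|\leq m_k$. By \eqref{e:3.1},
\begin{equation}\label{e:3.2}
\sum_zJ_k(z)\leq CkL_k^{-\alpha}.
\end{equation}
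The conductance of a piece $\gamma$ of level $k$ is defined to be
$$
c(\gamma):=\begin{cases}\ell_k^d\,r_k&\hbox{if $\gamma$ is a bus or a vertical wire},\\
\ell_k^d\,J_k(z)&\hbox{if }\gamma=W_{Q,Q+\ell_kz}.\end{cases}
$$
Denote by $|\gamma|$ the number of edges of $\gamma$. Let $w_k(e):=|\gamma|c(\gamma)$ if the edge $e$ belongs to a piece $\gamma$ of level $k$, and $w_k(e):=0$ otherwise.

Take $\Theta$ to be the product of $d$ copies of the group of $2$-adic integers, and $\bP$ its Haar probability measure. The dense subgroup $\Z^d$ acts ergodically on $\Theta$ by translation. The period $16L_{k+1}$ of $w_k$ is a power of two, so $w_k(e+\theta)$ makes sense for $\theta\in\Theta$. Our environment is
\begin{equation}\label{e:3.3}
\omega^\theta(e):=1+\sum_{k\geq k_0}w_k(e+\theta).
\end{equation}
From now on, all cubes, their corners $x_Q$ and all pieces are translated by $-\theta$. On any finite set of levels this is a translation by one integer vector. So (i) and (ii) of Lemma \ref{L:3.1} hold for every $\theta$, and the sum in \eqref{e:3.3} has at most one nonzero term. We write $Q_k$ for the cube of level $k$ that contains the origin.

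\begin{prop}\label{P:3.2}
The environment \eqref{e:3.3} is stationary and ergodic, takes values in $[1,\infty)$, and satisfies $\bE[\omega(e)^p]<\infty$ for every $0<p<p_\alpha$.
\end{prop}

\pf Only the last assertion remains to be proved. There are at most $Cm_k^d$ pieces of level $k$ per cube of volume $\ell_k^d$. Thus by Lemma \ref{L:3.1}(ii),
\begin{equation}\label{e:3.4}
\rho_k:=\bP(0\hbox{ lies on a piece of level }k)\leq Cm_k^{d+1}\ell_k^{1-d}.
\end{equation}
Also $w_k\leq CL_k\ell_k^d(r_k+kL_k^{-\alpha})\leq Ckm_k\ell_k^{d+1-\alpha}$. Hence
$$
\bE[\omega(e)^p]\leq1+C\sum_kk^pm_k^{d+1+p}\,\ell_k^{p(d+1-\alpha)-(d-1)},
$$
which is finite for $p<p_\alpha$. \qed

For a piece $\gamma$ with consecutive vertices $x_0,\dots,x_n$ and functions $f,g$ on $\Z^d$, let
$$
D_\gamma(f,g):=n\,c(\gamma)\sum_{j=1}^n(f(x_j)-f(x_{j-1}))\overline{(g(x_j)-g(x_{j-1}))}.
$$
By the Cauchy-Schwarz inequality,
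\begin{equation}\label{e:3.5}
c(\gamma)\max_{x,y\in\gamma}|f(x)-f(y)|^2\leq D_\gamma(f,f).
\end{equation}
If $j\mapsto f(x_j)$ is affine, the sum telescopes, and for every $g$,
\begin{equation}\label{e:3.6}
D_\gamma(f,g)=c(\gamma)(f(x_n)-f(x_0))\overline{(g(x_n)-g(x_0))}.
\end{equation}

We will use stationarity in the form of the mass transport identity
$$
\bE\sum_yG(\theta,0,y)=\bE\sum_xG(\theta,x,0).
$$
It holds for every non-negative or absolutely integrable $G$ with $G(\theta,x+z,y+z)=G(\theta+z,x,y)$. In particular, the average of $h(\theta+x)$ over $x\in Q_k$ has expectation $\bE h$. Likewise, if a quantity is attached to the cubes of level $k$ in a translation covariant way, then its value at $Q_k$, its value at $Q_k+\ell_kz$, and its average over the children of $Q_{k+1}$ have the same expectation.

The product of an increment of $u^\xi$ with the conjugate of the corresponding increment of $v^\xi$ is translation covariant, because the phases cancel. Let each vertex of a cube send to the edges of the pieces attached to that cube their contributions to $D_\gamma(u^\xi,v^\xi)$. The mass transport identity then gives, for $u,v\in\CC$,
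\begin{equation}\label{e:3.7}
\EE_\xi(u,v)=\EE^0(u,v)+\sum_{k\geq k_0}\big(\EE^B_k(u,v)+\EE^V_k(u,v)+\EE^H_k(u,v)\big).
\end{equation}
Here $\EE^0$ is the form \eqref{e:2.1} with unit conductances, and
\begin{align*}
\EE^B_k(u,v)&:=\ell_k^{-d}\,\bE D_{B_{Q_k}}(u^\xi,v^\xi),\\
\EE^V_k(u,v)&:=\ell_k^{-d}\,\bE D_{W_{Q_k,Q_{k+1}}}(u^\xi,v^\xi),\\
\EE^H_k(u,v)&:=\frac12\,\ell_k^{-d}\sum_{0<|z|\leq m_k}\bE D_{W_{Q_k,Q_k+\ell_kz}}(u^\xi,v^\xi).
\end{align*}
All these forms are non-negative definite, so each is dominated by $\EE_\xi$.

The following Poincar\'e inequality says that a bus carries nearly the average potential of its cube. We write $f_Q$ for the average of $f$ over $Q$.

\begin{lemma}\label{L:3.3}
Let $\xi\in\R^d$, $u\in\CC$ and $f=u^\xi$. For every $k\geq k_0$,
$$
\delta_k:=\Big\|\max_{x\in B_{Q_k}}|f(x)-f_{Q_k}|\Big\|\leq Cr_k^{-1/2}\EE_\xi(u,u)^{1/2}.
$$
\end{lemma}

\pf The cube $Q_{k_0}$ and its bus lie in a fixed box about the origin. The oscillation of $f$ on this box is at most the sum of its absolute increments over the edges of the box. So $\delta_{k_0}\leq C\EE^0(u,u)^{1/2}$.

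Let $x\in B_{Q_{k+1}}$ and let $Q$ be a child of $Q_{k+1}$. Let $b\in B_Q$ and $b'\in B_{Q_{k+1}}$ be the ends of the vertical wire between them. Then
$$
|f(x)-f_Q|\leq\max_{y,y'\in B_{Q_{k+1}}}|f(y)-f(y')|+|f(b')-f(b)|+\max_{y\in B_Q}|f(y)-f_Q|.
$$
Average over the children $Q$, noting that $f_{Q_{k+1}}$ is the average of the numbers $f_Q$, and take $L^2$-norms. By Jensen's inequality, stationarity and \eqref{e:3.5},
$$
\delta_{k+1}\leq r_{k+1}^{-1/2}\EE^B_{k+1}(u,u)^{1/2}+r_k^{-1/2}\EE^V_k(u,u)^{1/2}+\delta_k .
$$
The lemma follows by summation, as $r_k^{-1/2}$ grows at least geometrically. \qed

\section{Convergence to L\'evy processes}\label{S:4}

We keep the environment \eqref{e:3.3} and let
$$
\Psi(\xi):=\int_{\R^d}(1-\cos(\xi\cdot y))\,\nu(dy).
$$
To apply Theorem \ref{T:2.2}, we modify the plane wave on the pieces. Let $0<|\xi|\leq\eps_0:=1/\ell_{k_0}$, and define $\kappa\geq k_0$ by
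$$
\ell_\kappa\leq1/|\xi|<\ell_{\kappa+1}.
$$
Define a function $F=F^\theta$ on $\Z^d$ as follows. On the bus $B_Q$ it is the constant $e^{i\xi\cdot x_Q}$ if $Q$ has level at most $\kappa$, and is zero otherwise. Along each wire it is the affine interpolation between its values at the two ends. At every vertex $x$ that lies on no piece, $F(x)=e^{i\xi\cdot x}$. This is consistent by Lemma \ref{L:3.1}(i).

Put $\psi(\theta):=F^\theta(0)$. Then $|\psi|\leq1$. Replacing $\theta$ by $\theta+x$ translates all cubes and pieces by $-x$, so $F=\psi^\xi$. Moreover, $F$ vanishes on every piece of level greater than $\kappa$. Thus the conductances at the origin are bounded on $\{\psi\neq0\}$, and $\psi\in\CC$.

\begin{prop}\label{P:4.1}
The functions $\psi$ satisfy the assumptions of Theorem \ref{T:2.2} with $\eta(r)=C\exp\big(-c\sqrt{\log(1/r)}\big)$.
\end{prop}

\pf Write $s=|\xi|^\alpha$. In this proof $\eta$ stands for any quantity of the form $Ce^{-c\sqrt\kappa}$; note that $\kappa$ is comparable to $\log(1/|\xi|)$. We first observe that for fixed $a,a',b>0$, and for either $h_k=\ell_k|\xi|$ or $h_k=L_k|\xi|$,
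\begin{equation}\label{e:4.1}
\sum_{k\geq k_0}k\,\big(h_k^a\wedge h_k^{-a'}\big)\,m_k^{-b}\leq\eta .
\end{equation}
Indeed, $h_{k+1}\geq4h_k$ implies $\sum_kh_k^a\wedge h_k^{-a'}\leq C$, and $km_k^{-b}\leq\eta$ for $k\geq\kappa/2$. For $k<\kappa/2$ we have $h_k\leq8^k4^{-\kappa}\leq2^{-\kappa/2}$, so these terms contribute at most $\kappa^22^{-a\kappa/2}$.

\smallskip
{\it Step 1: the unit conductances.} For $x$ on a piece of level $k$,
$$
|F(x)-e^{i\xi\cdot x}|\leq C(1\wedge L_k|\xi|).
$$
For $k<\kappa$ this follows from Lemma \ref{L:3.1}(ii). For $k\geq\kappa$ it is trivial, because $L_k|\xi|\geq1/4$. Let $\beta=(2+\alpha)/2$, so that $\alpha<\beta<2\leq d-1$. By \eqref{e:3.4},
\begin{equation}\label{e:4.2}
\|\psi-1\|^2\leq C|\xi|^\beta\sum_k\rho_kL_k^\beta\leq C|\xi|^\beta .
\end{equation}
In particular $\|\psi-1\|\leq\eta$. The form $\EE^0$ is bounded on $L^2(\Theta;\bP)$ uniformly in $\xi$, and $\EE^0(1,1)\leq C|\xi|^2$. Hence
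\begin{equation}\label{e:4.3}
\EE^0(\psi,\psi)\leq C|\xi|^\beta\leq\eta s .
\end{equation}

{\it Step 2: buses and vertical wires.} Since $F$ is constant on each bus, $\EE^B_k(\psi,\psi)=0$. The increment of $F$ along a vertical wire of level $k\leq\kappa$ is at most $C\ell_k|\xi|$ in modulus. For $k=\kappa$ this uses $\ell_\kappa|\xi|>1/4$. The increment vanishes for $k>\kappa$. So by \eqref{e:3.6} and \eqref{e:4.1},
$$
\sum_k\EE^V_k(\psi,\psi)\leq C\sum_{k=k_0}^\kappa r_k(\ell_k|\xi|)^2=Cs\sum_{k=k_0}^\kappa(\ell_k|\xi|)^{2-\alpha}m_k^{-\alpha/2}\leq\eta s .
$$
Together with \eqref{e:3.7}, \eqref{e:4.3} and the Cauchy-Schwarz inequality, this shows that for $u\in\CC$,
\begin{equation}\label{e:4.4}
\Big|\EE_\xi(\psi,u)-\sum_{k=k_0}^\kappa\EE_k^H(\psi,u)\Big|\leq\eta\,s^{1/2}\EE_\xi(u,u)^{1/2}.
\end{equation}

{\it Step 3: horizontal wires.} Let $f=u^\xi$ and $k_0\leq k\leq\kappa$. From now on $h_k=L_k|\xi|$. Write $Q=Q_k$ and $Q^z=Q+\ell_kz$, and let $b_z\in B_Q$ and $b_z'\in B_{Q^z}$ be the ends of $W_{Q,Q^z}$. By \eqref{e:3.6},
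\begin{equation}\label{e:4.5}
\EE^H_k(\psi,u)=\frac12\sum_zJ_k(z)\,\bE\Big[\big(e^{i\xi\cdot x_{Q^z}}-e^{i\xi\cdot x_Q}\big)\overline{\big(f(b'_z)-f(b_z)\big)}\Big].
\end{equation}
Replace $f(b_z)$ and $f(b_z')$ by $f_Q$ and $f_{Q^z}$. By stationarity,
$$
g_k:=\bE\big[e^{i\xi\cdot x_Q}\overline{f_Q}\big]=\bE\big[e^{i\xi\cdot x_{Q^z}}\overline{f_{Q^z}}\big]\quad\hbox{for every }z.
$$
So the replacement turns the right hand side of \eqref{e:4.5} into $\Psi_kg_k$, where
$$
\Psi_k:=\sum_zJ_k(z)(1-\cos(\ell_k\xi\cdot z)).
$$
Since $r_k^{-1/2}=L_k^{\alpha/2}m_k^{-\alpha/4}$, Lemma \ref{L:3.3} and \eqref{e:3.2} bound the error by
\begin{align*}
|\EE^H_k(\psi,u)-\Psi_kg_k|&\leq\delta_k\sum_zJ_k(z)|e^{i\ell_k\xi\cdot z}-1|\leq C\delta_k\,kL_k^{-\alpha}(1\wedge h_k)\\
&\leq Ck\big(h_k^{1-\alpha/2}\wedge h_k^{-\alpha/2}\big)m_k^{-\alpha/4}\,s^{1/2}\EE_\xi(u,u)^{1/2}.
\end{align*}
Summing with \eqref{e:4.1} and using \eqref{e:4.4}, we get
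\begin{equation}\label{e:4.6}
\Big|\EE_\xi(\psi,u)-\sum_{k=k_0}^\kappa\Psi_kg_k\Big|\leq\eta\,s^{1/2}\EE_\xi(u,u)^{1/2}.
\end{equation}

{\it Step 4: identification of the exponent.} We have
$$
g_k=\bE\Big[\ell_k^{-d}\sum_{x\in Q}e^{i\xi\cdot(x_Q-x)}\,\overline{u(\theta+x)}\Big],\qquad\hbox{and so}\qquad|g_k-(1,u)|\leq C\ell_k|\xi|\,\|u\|.
$$
Let $\wt\Psi_k$ be the part of the integral $\Psi(\xi)$ over $\{L_{k-1}<|y|\leq L_k\}$. By \eqref{e:3.2}, both $\Psi_k$ and $\wt\Psi_k$ are at most $CkL_k^{-\alpha}(1\wedge h_k)^2$. The inequality $|\cos a-\cos b|\leq|a-b|\big(1\wedge(|a|\vee|b|)\big)$ gives
$$
|\Psi_k-\wt\Psi_k|\leq CkL_k^{-\alpha}(1\wedge h_k)\,\ell_k|\xi| .
$$
For $k\leq\kappa$ we have $\ell_k|\xi|=h_k/m_k\leq1\wedge h_k$. Hence $\ell_k|\xi|\leq(1\wedge h_k)^{1-\alpha/2}(h_k/m_k)^{\alpha/2}$. It follows that
\begin{align*}
|\Psi_kg_k-\wt\Psi_k\,(1,u)|&\leq CkL_k^{-\alpha}(1\wedge h_k)\,\ell_k|\xi|\,\|u\|\\
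&\leq Ck\big(h_k^{2-\alpha}\wedge h_k^{-\alpha/2}\big)m_k^{-\alpha/2}\,s\,\|u\|.
\end{align*}
By \eqref{e:4.1}, the sum of these terms is at most $\eta s\|u\|$. The jumps with $|y|\leq L_{k_0-1}$ or $|y|>L_\kappa$ contribute
$$
0\leq\Psi(\xi)-\sum_{k=k_0}^\kappa\wt\Psi_k\leq C|\xi|^2+C\kappa L_\kappa^{-\alpha}\leq\eta s .
$$
This and the bound on $\wt\Psi_k$ also show that $\Psi(\xi)\leq C\kappa s$. Thus $\Psi(\xi)|(1-\psi,u)|\leq\eta s\|u\|$ by \eqref{e:4.2}. Altogether,
$$
\Big|\sum_{k=k_0}^\kappa\Psi_kg_k-\Psi(\xi)(\psi,u)\Big|\leq\eta s\|u\| .
$$
This together with \eqref{e:4.6} proves \eqref{e:2.2}. \qed

Theorem \ref{T:2.2} and Propositions \ref{P:3.2} and \ref{P:4.1} now yield the following.

\begin{thm}\label{T:4.2}
Let $d\geq3$ and $0<\alpha<2$. Let $\nu$ be a symmetric L\'evy measure satisfying \eqref{e:3.1}, with exponent $\Psi$. There is a stationary ergodic environment $\omega\geq1$ on $\Z^d$, with finite moments of all orders $0<p<p_\alpha$, for which the following holds almost surely. The walk $X$ is conservative, and whenever $\eps_n\to0$ and $\eps_n^{-\alpha}\Psi(\eps_n\,\cdot)$ converges pointwise to the exponent of a L\'evy process $Y$, the processes $X^{\eps_n}$ converge to $Y$ under $\P_0$ in the finite dimensional sense.
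\end{thm}

By stationarity, the same is true from every fixed starting point.

\begin{thm}\label{T:4.3}
Let $d\geq3$, $0<\alpha<2$, and let $Y$ be a symmetric $\alpha$-stable L\'evy process on $\R^d$. There is a stationary ergodic environment $\omega\geq1$ on $\Z^d$, with finite moments of all orders $0<p<p_\alpha$, such that almost surely $X$ is conservative and $X^\eps$ converges to $Y$ under $\P_0$ in the finite dimensional sense as $\eps\to0$.
\end{thm}

\pf The L\'evy measure of $Y$ satisfies $\nu(\{|y|>r\})=r^{-\alpha}\nu(\{|y|>1\})$, and its exponent satisfies $\eps^{-\alpha}\Psi(\eps\xi)=\Psi(\xi)$. So Theorem \ref{T:4.2} applies along every sequence $\eps_n\to0$. \qed

The next result combines Theorem \ref{T:4.2} with Doeblin's construction of universal laws; cf.\ \cite[Section XVII.9]{Fe}.

\begin{thm}\label{T:4.4}
Let $d\geq3$ and $0<\alpha<2$.
\begin{description}
\item{\rm (i)} There is a stationary ergodic environment $\omega\geq1$, with finite moments of all orders $0<p<p_\alpha$, with the following property almost surely. The walk $X$ is conservative, and every symmetric L\'evy process on $\R^d$ is the finite dimensional limit of $X^{\eps_n}$ under $\P_0$ along a deterministic sequence $\eps_n\to0$.
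\item{\rm (ii)} Conversely, in any stationary environment with a conservative walk, a fixed L\'evy process that is almost surely such a limit must be symmetric.
\end{description}
\end{thm}

\pf (i) Let $\{\nu_n\}$ enumerate, with infinitely many repetitions, the nonzero symmetric measures with rational masses on finitely many nonzero rational points. Denote their exponents by $\Phi_n$. Any symmetric L\'evy exponent $\Phi$ is the locally uniform limit of $j(1-e^{-\Phi/j})$ as $j\to\infty$, and each of these functions is the exponent of a finite symmetric measure. Approximating those measures weakly, we see that $\Phi$ is the locally uniform limit of a subsequence of $\{\Phi_n\}$.

Let $a_n$ be the total mass of $\nu_n$, and let $\nu_n$ be supported in $\{|y|\leq b_n\}$. Then $\Phi_n(\xi)\leq(2a_n)\wedge(d^2a_nb_n^2|\xi|^2)$. Put $R_0=1$, and choose $R_n\geq R_{n-1}+1$ successively, so large that
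\begin{equation}\label{e:4.7}
a_n(r/R_n)^\alpha\leq2^{-n}\log r\quad\hbox{for }2\leq r\leq b_nR_n
\end{equation}
and
\begin{equation}\label{e:4.8}
2a_n(R_{n-1}/R_n)^\alpha\leq2^{-n},\qquad\sum_{j<n}d^2a_jb_j^2(R_j/R_n)^{2-\alpha}\leq2^{-n}.
\end{equation}
Condition \eqref{e:4.7} can be met because its left hand side is at most $a_nR_n^{-\alpha/2}$ for $r\leq\sqrt{R_n}$ and at most $a_nb_n^\alpha$ throughout.

Define $\nu(A):=\sum_nR_n^{-\alpha}\nu_n(A/R_n)$. This is a finite symmetric measure by \eqref{e:4.8}, and it satisfies \eqref{e:3.1} by \eqref{e:4.7}. Its exponent $\Psi$ satisfies
$$
|R_n^\alpha\Psi(\xi/R_n)-\Phi_n(\xi)|=\sum_{j\neq n}(R_n/R_j)^\alpha\Phi_j(R_j\xi/R_n)\leq2^{-n}(1+|\xi|^2).
$$
Now apply Theorem \ref{T:4.2} along subsequences of $\{1/R_n\}$.

(ii) The transition probabilities $p_t(x,y)$ of $X$ are symmetric. By stationarity,
$$
\bE\,p_t(0,x)=\bE\,p_t(x,0)=\bE\,p_t(0,-x).
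$$
So the averaged law of $X^{\eps_n}_1$ is symmetric, and so is its limit. \qed

\section{Sharpness of the moment condition}\label{S:5}

We now show that the moment of order $p_\alpha$ cannot be finite in Theorem \ref{T:4.3}. The proof uses a radial cutoff function adapted to the conductances, as in the Nash-Williams inequality. Such cutoff functions were used by Bella and Sch\"affner \cite{BS} to replace $d$ by $d-1$ in their moment condition.

\begin{prop}\label{P:5.1}
Let $d\geq2$ and $0<\alpha<2$. If a stationary environment satisfies $\bE[\omega(e)^{p_\alpha}]<\infty$ for every edge $e$, then for every $\delta>0$,
$$
\lim_{t\to\infty}\bE\,\P_0\big(\zeta\leq t\hbox{ or }|X_t|\geq\delta t^{1/\alpha}\big)=0 .
$$
\end{prop}

\pf Write $p=p_\alpha$. For an integer $r\geq1$, let $S_r$ be the sum of the conductances of the edges between $\{|x|=r\}$ and $\{|x|=r+1\}$. There are at most $Cr^{d-1}$ such edges. As $p<1$, for every $K>0$,
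$$
\bE[S_r^p]\leq(CKr^{d-1})^p+Cr^{d-1}\max_{1\leq j\leq d}\bE\big[\omega(0,e_j)^p;\ \omega(0,e_j)>K\big].
$$
Letting first $r$ and then $K$ tend to infinity shows that $\bE[S_r^p]=o(r^{d-1})$.

For an integer $R\geq1$, put $H_R:=\big(\sum_{r=R}^{2R-1}S_r^{-1}\big)^{-1}$. The harmonic mean is at most the mean of order $p$, so
\begin{equation}\label{e:5.1}
\bE[H_R^p]\leq R^{-1-p}\sum_{r=R}^{2R-1}\bE[S_r^p]=o(R^{d-1-p})=o(R^{p(d-\alpha)}).
\end{equation}
Let $g$ be the function of $|x|$ that equals one for $|x|\leq R$, vanishes for $|x|\geq2R$, and decreases by $H_R/S_r$ from $r$ to $r+1$ for $R\leq r<2R$. It has finite support, and its Dirichlet energy is $\sum_rS_r(H_R/S_r)^2=H_R$. By the spectral theorem on $\ell^2(\Z^d)$,
\begin{align*}
tH_R&\geq\sum_xg(x)\Big(g(x)-\sum_yp_t(x,y)g(y)\Big)\\
&=\frac12\sum_{x,y}p_t(x,y)(g(x)-g(y))^2+\sum_xg(x)^2\,\P_x(\zeta\leq t)\\
&\geq\sum_{|x|\leq R}\P_x\big(\zeta\leq t\hbox{ or }|X_t-x|\geq3R\big).
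\end{align*}
Divide by $(2R+1)^d$ and take expectations. By stationarity and \eqref{e:5.1},
$$
\bE\,\P_0(\zeta\leq t\hbox{ or }|X_t|\geq3R)\leq\bE\big[1\wedge(tR^{-d}H_R)\big]\leq(tR^{-d})^p\,\bE[H_R^p]=(tR^{-\alpha})^p\,o(1)
$$
as $R\to\infty$. It remains to take $R=\lfloor\delta t^{1/\alpha}/3\rfloor$. \qed

\begin{thm}\label{T:5.2}
Let $d\geq3$, $0<\alpha<2$ and $p>0$, and let $Y$ be a nonzero symmetric $\alpha$-stable L\'evy process on $\R^d$. The following are equivalent.
\begin{description}
\item{\rm (i)} There is a stationary ergodic environment with finite moments of order $p$ such that, almost surely, $X$ is conservative and $X^\eps$ converges to $Y$ under $\P_0$ in the finite dimensional sense.
\item{\rm (ii)} $p<(d-1)/(d+1-\alpha)$.
\end{description}
\end{thm}

\pf By Theorem \ref{T:4.3}, (ii) implies (i). If $p\geq p_\alpha$, then Proposition \ref{P:5.1} shows that $X^\eps_1\to0$ in probability under the averaged law. Since $Y_1$ is not almost surely zero, (i) fails. \qed

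\section{Examples}\label{S:6}

We end with three choices of $\nu$. In each of them $d\geq3$ and $0<\alpha<2$.

\begin{example}\rm (The fractional Laplacian)
Let $Y$ be the rotationally symmetric stable process with generator $-(-\Delta)^{\alpha/2}$, and take the environment of Theorem \ref{T:4.3}. For a bounded continuous $f$ and $\lambda>0$, the function
$$
u_\eps(x)=\int_0^\infty e^{-\lambda t}\,\E_x[f(X^\eps_t)]\,dt
$$
is the bounded solution of the second order difference equation
$$
\lambda u_\eps(x)-\eps^{-\alpha}\LL u_\eps(x)=f(\eps x),\qquad x\in\Z^d .
$$
By dominated convergence, almost surely $u_\eps(0)\to(\lambda+(-\Delta)^{\alpha/2})^{-1}f(0)$. For the Cauchy process in $\R^3$, the conductances have all moments of order less than $2/3$, and by Theorem \ref{T:5.2} no environment with this limit has a moment of order $2/3$.
\end{example}

\begin{example}\rm (Jumps in one direction)
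Let $v\in\R^d$ be any nonzero vector, and let $Y_t=Z_tv$, where $Z$ is a one-dimensional symmetric $\alpha$-stable process. Theorem \ref{T:4.3} requires no non-degeneracy, so it applies. The limit then stays on a line, whose direction may be irrational, although every edge of $\Z^d$ has conductance at least one.
\end{example}

\begin{example}\rm (Semistable limits)
Let
$$
\nu=\sum_{n\in\Z}2^{-\alpha n}\sum_{j=1}^d\big(\delta_{2^ne_j}+\delta_{-2^ne_j}\big).
$$
Then \eqref{e:3.1} holds and $\Psi(2\xi)=2^\alpha\Psi(\xi)$. By Theorem \ref{T:4.2}, almost surely, for every $a\in[1,2)$ the processes $X^{a2^{-n}}$ converge in the finite dimensional sense to the L\'evy process with exponent $a^{-\alpha}\Psi(a\xi)$. These limits have different L\'evy measures for different $a$. Thus the rescaled walk is asymptotically periodic in $\log\eps$ and has no limit as $\eps\to0$.
\end{example}

\end{document}
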